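\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\def\xR{\mathbf{R}}
\def\xC{\mathbf{C}}
\def\les{\lesssim}
\def\mez{\tfrac12}
\newcommand{\jp}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}
\pagestyle{plain}
\title{Solitary waves above the minimal phase speed in infinite depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\large\textbf{Abstract}}\end{center}
\medskip
We study whether a two-dimensional gravity--capillary solitary wave in infinite depth can travel faster than the slowest linear wave, and we answer this question for waves of small amplitude. For the classical deep water problem we prove that there is no such wave, assuming only that the elevation is square integrable. For the interface between two fluids the same holds near every value of the parameters but one. Near that value we construct solitary waves of finite energy, with oscillating tails of size $1/|x|$. The proofs use an exact identity for the Dirichlet to Neumann operator, which yields pointwise estimates and takes the place of a center manifold reduction.

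\section{Introduction}

Consider two perfect fluids with densities $\rho_->\rho_+\ge0$, which fill the domains
$$
\Omega_-=\{(x,y)\in\xR^2\,;\,y<\eta(x)\},\qquad \Omega_+=\{(x,y)\in\xR^2\,;\,y>\eta(x)\}.
$$
We work in the frame of a travelling wave. The flows are steady and irrotational, with horizontal velocities $c_\pm$ at infinity. Their stream functions are $c_\pm(y-\zeta_\pm)$, where $\zeta_\pm$ is the bounded harmonic function in $\Omega_\pm$ which equals $\eta$ on the interface. Setting $q_\pm=|\nabla(y-\zeta_\pm)|$, the balance of pressure on the interface reads
\begin{equation}\label{Bernoulli}
\frac{\rho_-c_-^2}{2}(q_-^2-1)-\frac{\rho_+c_+^2}{2}(q_+^2-1)+(\rho_--\rho_+)g\eta=\sigma\frac{\eta''}{(1+\eta'^2)^{3/2}},
\end{equation}
with gravity $g>0$ and surface tension $\sigma>0$. The classical deep water problem is the case $\rho_+=0$. Its linear waves have all the speeds above $c_{\min}=(4g\sigma/\rho_-)^{1/4}$.

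Solitary waves slower than $c_{\min}$ have been obtained by normal form methods (see Iooss and Kirrmann~\cite{IK}, and Dias and Iooss~\cite{DI} for two fluids) and by variational methods (see Buffoni~\cite{Buffoni}, Groves and Wahl\'en~\cite{GW}). Their decay was studied by Sun~\cite{Sun}. At the minimal speed itself, the reversible systems studied by Iooss~\cite{Iooss} can have homoclinic orbits with algebraic decay.

Above this speed one expects radiation to prevent localization. This principle is discussed by Ifrim, Pineau, Tataru and Taylor~\cite{IPTT}, and it is a theorem in several cases with only one restoring force: see Hur~\cite{Hur} and Ifrim and Tataru~\cite{IT} for deep water, and Kozlov, Lokharu and Wheeler~\cite{KLW} for finite depth. Exceptions, called embedded solitons, are known for model equations with one resonant wave number (see \cite{CMYK,BGLP}). When $g$ and $\sigma$ are both positive there are two resonant wave numbers. To our knowledge the question was then open in infinite depth, even for small waves.

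We shall work with an equation for $\eta$ alone. The Dirichlet to Neumann operator of $\Omega_-$, applied to $\eta$, is
$$
G(\eta)\eta=(\partial_y\zeta_--\eta'\partial_x\zeta_-)\arrowvert_{y=\eta}.
$$
Since $y-\zeta_-$ vanishes on the interface,
\begin{equation}\label{defi:Q}
\mez(q_-^2-1)=Q(\eta):=\frac12\Big(\frac{(1-G(\eta)\eta)^2}{1+\eta'^2}-1\Big),
\end{equation}
and $\mez(q_+^2-1)=Q(-\eta)$ by reflection. Take $\ell=(2\sigma/(\rho_--\rho_+)g)^{1/2}$ as unit of length and set
$$
\lambda=\frac{\ell}{\sigma}(\rho_-c_-^2+\rho_+c_+^2),\qquad \mu=\frac{\rho_-c_-^2-\rho_+c_+^2}{\rho_-c_-^2+\rho_+c_+^2}\in[-1,1].
$$
Then \eqref{Bernoulli} becomes
\begin{equation}\label{main}
\frac{\lambda(1+\mu)}{2}Q(\eta)-\frac{\lambda(1-\mu)}{2}Q(-\eta)+2\eta-\frac{\eta''}{(1+\eta'^2)^{3/2}}=0.
\end{equation}
Its linear part is the Fourier multiplier with symbol
$$
L(\xi)=\xi^2-\lambda|\xi|+2=(|\xi|-k_1)(|\xi|-k_2).
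$$
We are concerned with the range $\lambda>2\sqrt2$, in which $0<k_1<k_2$. For one fluid this means $\mu=1$ and $|c_-|>c_{\min}$. Because $L$ has a corner at the origin, distant parts of the wave interact through kernels which decay only like $x^{-2}$, and the usual center manifold theorems do not apply. We prove two results.
\begin{enumerate}
\item \textbf{Non-existence:} away from the point $(\lambda,\mu)=(3,0)$ there is no small solitary wave (see Theorem~\ref{T:rigid}).
\item \textbf{Existence:} solitary waves do bifurcate from this point, and their profile is explicit at leading order (see Theorem~\ref{T:exist}).
\end{enumerate}

\section{Main results}

\subsection{Non-existence}
We denote by $C^2_b$ the space of $C^2$ functions on $\xR$ which are bounded together with their first two derivatives.

\begin{defi}
A solitary wave is a real solution $\eta\in C^2_b\cap L^2(\xR)$ of \eqref{main} which is not identically zero.
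\end{defi}

\begin{theo}\label{T:rigid}
Let $\lambda_0>2\sqrt2$ and $\mu_0\in[-1,1]$ with $(\lambda_0,\mu_0)\neq(3,0)$. There exists $\delta>0$ such that, if $|\lambda-\lambda_0|+|\mu-\mu_0|\le\delta$, then no solitary wave satisfies $\|\eta\|_{C^2_b}\le\delta$.
\end{theo}

No symmetry, rate of decay or bound on the energy is assumed. Taking $\mu_0=1$ gives the following.

\begin{coro}
For every speed $c>c_{\min}$, the gravity--capillary water wave problem in infinite depth has no solitary wave of speed $c$ and of sufficiently small $C^2$ norm.
\end{coro}

\subsection{Existence}
When $\lambda=3$ one has $(k_1,k_2)=(1,2)$, which is the resonance of Wilton~\cite{Wilton}. When $\mu=0$ the equation has no quadratic term. Introduce
\begin{equation}\label{profile}
A_*(X)=\frac{4\sqrt2}{11}\,e^{-it/11}\cos t,\quad B_*(X)=-\frac{4}{11}\,e^{-13it/11}\cos t,\quad t=\arctan\frac{24X}{11}.
\end{equation}

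\begin{theo}\label{T:exist}
Let $\lambda=3$. There is a constant $C$ such that, for every small enough $\mu\neq0$, equation \eqref{main} has two even solitary waves $\eta^\pm$ with $\|\eta^\pm\|_{C^2_b}\le C|\mu|$ and
$$
\Big|\eta^\pm(x)-2\mu\RE\Big(\pm A_*(\mu^2x)e^{ix}+B_*(\mu^2x)e^{2ix}\Big)\Big|\le\frac{C\mu^2}{1+\mu^2|x|}.
$$
They belong to $H^2(\xR)$.
\end{theo}

Thus $(3,0)$ is the only point with $\lambda>2\sqrt2$ from which solitary waves bifurcate. It can be reached for any densities $\rho_->\rho_+>0$ by choosing the two velocities. For air above water it corresponds to a uniform wind of about $5$~m/s.

\begin{rema}
Theorem~\ref{T:rigid} does not cover waves of large amplitude, nor the threshold $\lambda=2\sqrt2$. We do not know whether the one-fluid problem has large solitary waves faster than $c_{\min}$.
\end{rema}

\subsection{Identities and almost conserved quantities}
Write $D=-i\partial_x$ and $\Lambda=|D|$. The function $\gamma=G(\eta)\eta$ satisfies
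\begin{equation}\label{identity}
\gamma=\Lambda\eta-\Lambda S(1-\gamma),\qquad Sf(x):=\frac1{2\pi}\int\log\Big(1+\Big(\frac{\eta(x)-\eta(y)}{x-y}\Big)^2\Big)f(y)\,dy.
\end{equation}
The kernel of $S$ is not singular, and one derivative makes its nonlocal part decay faster. As a result, the forcing of the resonant modes at a point $x$ is proportional to a weighted amplitude of the wave near $x$.

For Theorem~\ref{T:rigid} we build an almost conserved quantity $Z$ from the two resonant modes. We compare it with a slowly varying majorant $W$ of the amplitude, which is a spatial analogue of the frequency envelopes of Tao~\cite{Tao}. We prove that $Z\ge cW^2$ at the points where $W$ touches the amplitude, and that $Z/W^2$ cannot drop below $c$ as one moves away from them. Then $(\log Z)'$ is integrable, so that $Z$ cannot tend to zero.

Theorem~\ref{T:exist} rests on the fact that $L'(k_1)$ and $L'(k_2)$ have opposite signs. At a $1:2$ resonance this produces solutions decaying like $1/x$, as in Cherry's example of an unstable elliptic equilibrium~\cite{Cherry}. For small $\mu$ the cubic terms join the two tails at a small amplitude. Amplitude equations for this resonance are classical, see McGoldrick~\cite{McG} and Christodoulides and Dias~\cite{CD}. To justify them we split the frequencies and perturb the limit problem, as do Stefanov and Wright~\cite{SW} and Groves~\cite{Groves} for speeds outside the linear spectrum. Here the phase at infinity has to be added to the unknowns.

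\subsection{Organisation of the paper}
Section~\ref{S:DN} contains the proof of \eqref{identity} and the pointwise estimates. Theorem~\ref{T:rigid} is proved in Section~\ref{S:rigid}. The limit system is studied in Section~\ref{S:envelope}, and Theorem~\ref{T:exist} is deduced in Section~\ref{S:exist}.

\section{The Dirichlet to Neumann operator}\label{S:DN}

In this section $\eta\in C^2_b$ is small, and it may be complex valued unless otherwise stated. Set $\jp x=(1+x^2)^{1/2}$ and
$$
Kh=\jp{\cdot}^{-2}*h,\qquad M(x)=\max_{k\le2}\ \sup_{|y-x|\le1}|\eta^{(k)}(y)|,\qquad E=K(M^2).
$$
For $h\ge0$ one has the elementary bounds
\begin{equation}\label{Kfacts}
KKh\les Kh,\qquad Kh(y)\les\jp{x-y}^2Kh(x),\qquad M^2\les(KM)^2\les E.
\end{equation}
Recall that
\begin{equation}\label{Lambda}
\Lambda h(x)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{h(x)-h(y)}{(x-y)^2}\,dy.
\end{equation}
Hence, if the $C^{1,1/2}$ norm of $h$ on $[x-1,x+1]$ is at most $m(x)$ for all $x$, then $|\Lambda h|\les m+Km$. In particular $|\Lambda\eta|\les KM$.

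\subsection{An identity}

\begin{lemm}\label{L:S}
For bounded $f$ one has $|\Lambda Sf|\les E\,\|f\|_{L^\infty}$.
\end{lemm}
\begin{proof}
Let $\Delta=(\eta(x)-\eta(y))/(x-y)$. For $|x-y|\ge1$,
\begin{equation}\label{Delta}
|\Delta|\les\frac{M(x)+M(y)}{|x-y|},\qquad |\partial_x\Delta|+|\partial_x^2\Delta|\les\frac{M(x)}{|x-y|}+\frac{M(y)}{|x-y|^2}.
\end{equation}
For $|x-y|\le1$, Taylor's formula gives $|\Delta|+|\partial_x\Delta|+|x-y||\partial_x^2\Delta|\les M(x)$. Therefore $|Sf|+|(Sf)'|\les E\|f\|_{L^\infty}$. For $0<s\le1/2$, splitting the integral at $|x-y|=2s$ gives
$$
|(Sf)'(x+s)-(Sf)'(x)|\les s\log(1/s)\,E(x)\|f\|_{L^\infty}.
$$
We conclude by \eqref{Lambda} and $KE\les E$.
\end{proof}

\begin{prop}
If $\eta$ is real, then $\gamma=G(\eta)\eta$ satisfies \eqref{identity}.
\end{prop}
\begin{proof}
Set $f=1-\gamma$, $z(t)=t+i\eta(t)$ and $F=(\partial_x-i\partial_y)\zeta_-$. By elliptic regularity, the holomorphic function $F$ is bounded and continuous up to the interface, and it tends to $0$ as $y\to-\infty$. The chain rule gives $(1-iF(z))z'=f$. So, by Cauchy's theorem in $\Omega_-$,
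\begin{gather}
\int\frac{f(t)\,dt}{(z(t)-w)^2}=0\qquad(w\in\Omega_+),\label{C1}\\
\frac1\pi\int\frac{y\,f(t)\,dt}{z(t)^2+y^2}=1-iF(-iy)\qquad(y\text{ large}).\label{C2}
\end{gather}
Let $P_yf=\pi^{-1}\int y(t^2+y^2)^{-1}f\,dt$. Since $\eta$ is bounded, \eqref{C2} shows that $P_yf\to1$ as $y\to+\infty$. Consider the continuous function
$$
V(w)=\frac1\pi\int\Big(\log|w-z(t)|-\log\jp t+\frac{t\RE w}{\jp t^2}\Big)f(t)\,dt.
$$
By \eqref{C1} it is affine in $\Omega_+$. Its vertical derivative there equals $1$, because $\partial_yV(iy)=P_yf+O(1/y)$. Now take $w=z(x)$ and write
$$
\log|z(x)-z(t)|=\log|x-t|+\mez\log(1+\Delta^2).
$$
The Fourier transform of $\pi^{-1}\log|x|$ is $-1/|\xi|$ away from the origin. It follows that the bounded function $\Lambda(\eta-Sf)+f$ has its spectrum in $\{0\}$, so it is a constant. Since $P_y\Lambda h=O(\|h\|_{L^\infty}/y)$, this constant is $\lim P_yf=1$.
\end{proof}

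By Lemma~\ref{L:S}, equation \eqref{identity} has a unique bounded solution $\gamma$, given by a Neumann series. We use it to extend $\gamma$ and $Q$ holomorphically to small complex $\eta$. Moreover
\begin{equation}\label{gamma1}
|\gamma-\Lambda\eta|\les E,\qquad|\gamma|\les KM.
\end{equation}
From \eqref{Lambda} one has $\pi^{-1}\int\Delta^2f\,dy=-\eta^2\Lambda f+2\eta\Lambda(\eta f)-\Lambda(\eta^2f)$. Inserting this in \eqref{identity} and \eqref{defi:Q}, we recover the expansion which follows from Craig and Sulem~\cite{CS}: for smooth $\eta$, $Q=-\Lambda\eta+Q_2+Q_3+\cdots$ with
\begin{align}
Q_2&=\Lambda(\eta\Lambda\eta)+\eta\eta''+\mez\eta'^2+\mez(\Lambda\eta)^2,\label{Q2}\\
Q_3&=-\Lambda\big(\eta\Lambda(\eta\Lambda\eta)+\mez\eta^2\eta''\big)-(\Lambda\eta)\Lambda(\eta\Lambda\eta)-\eta\eta''\Lambda\eta-\mez(\eta^2\Lambda\eta)''.\label{Q3}
\end{align}
Formula \eqref{Q2} holds for all $\eta\in C^2_b$.

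\subsection{Pointwise estimates}
Write \eqref{main} as
\begin{equation}\label{LN}
L(D)\eta+N(\eta)=0,\qquad N=N_o+\mu N_e,
\end{equation}
where $N_o$ is odd in $\eta$, $N_e$ is even, and neither depends on $\mu$. Their Taylor series start with
$$
N_3=\lambda Q_3+\tfrac32\eta'^2\eta''\qquad\text{and}\qquad N_2=\lambda Q_2
$$
respectively. We say that a positive function $W$ is a \emph{majorant} of $\eta$ if
\begin{equation}\label{majorant}
M\le W,\qquad W(y)\les\jp{x-y}W(x),\qquad KW\les W.
\end{equation}

\begin{prop}\label{P:point}
One has $|N_o|+|N_e|\les E$. If $W$ is a majorant of $\eta$ and $p\in C_c^\infty(\xR\setminus\{0\})$, then
$$
|p(D)N_o|+|p(D)(N_e-N_2)|\les WE.
$$
The constants depend only on $p$, on a bound for $\lambda$ and on the constants in \eqref{majorant}.
\end{prop}
\begin{proof}
The nonlinear part of the curvature is $O(M^3)$. Next,
$$
Q=\frac{-\gamma+\mez\gamma^2-\mez\eta'^2}{1+\eta'^2},
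$$
so the first claim follows from \eqref{Kfacts} and \eqref{gamma1}. These bounds also give
$$
Q=-\Lambda\eta+Q_2+\Lambda h+O(WE),\qquad h=S(1-\gamma)-\frac1{2\pi}\int\Delta^2\,dy.
$$
By \eqref{Delta} and \eqref{majorant} we have $|\partial_x\Delta|\les W(x)/\jp{x-y}$. Hence
\begin{align*}
|h'(x)|&\les\int|\partial_x\Delta|\big(|\Delta||\gamma(y)|+|\Delta|^3\big)\,dy\\
&\les W(x)\int\frac{M(x)^2+(KM)(y)^2}{\jp{x-y}^2}\,dy\les W(x)E(x).
\end{align*}
Since $p$ vanishes near $0$, the function $p(D)\Lambda h$ is the convolution of $h'$ with a Schwartz function. Such convolutions preserve the bound $WE$, because $(WE)(y)\les\jp{x-y}^3(WE)(x)$. The same estimates hold for $-\eta$.
\end{proof}

\subsection{Fourier multipliers}
We shall use two simple facts. First, let $p\in C_c^\infty(\xR)$, and let $a$ be bounded with $|a'-ika|\le b$, where $b(y)\les\jp{x-y}^4b(x)$. Then $|a(y)-e^{ik(y-x)}a(x)|\les\jp{x-y}^5b(x)$, and so
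\begin{equation}\label{modul}
p(D)a=p(k)a+O(b).
\end{equation}

Secondly, let $\chi\in C_c^\infty(\xR)$ be real, even, equal to $1$ near $0$, and such that the four functions $\chi(\xi\pm k_j)$ have disjoint supports which avoid the origin. Set
$$
T(\xi)=\frac{1}{L(\xi)}\Big(1-\sum_{j,\pm}\chi(\xi\pm k_j)\Big).
$$
This symbol is smooth except for a corner at $0$, and $\xi^2T-1$ is a symbol of order $-1$ at infinity. So the kernels of $T$, $\xi T$ and $\xi^2T-1$ are integrable and $O(x^{-2})$ at infinity. Consequently, for continuous $f$ and bounded $h\ge0$,
\begin{equation}\label{T}
|f|\le Kh\quad\Longrightarrow\quad|\partial_x^kT(D)f|\les Kh\qquad(k\le2).
\end{equation}
All our multipliers are derivatives of convolutions with integrable functions. They can therefore be composed on bounded functions by multiplying their symbols.

\subsection{The resonant coefficients}

\begin{lemm}\label{L:coef}
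Let $\lambda=3$ and $\eta=2\RE(Ae^{ix}+Be^{2ix})$ with constants $A,B$. The coefficients of $e^{ix}$ and $e^{2ix}$ in $N_2(\eta)+N_3(\eta)$ are
$$
f_1=6\bar AB+\big(\tfrac92|A|^2+6|B|^2\big)A,\qquad f_2=3A^2+\big(6|A|^2+24|B|^2\big)B.
$$
\end{lemm}
\begin{proof}
Denote by $[\,\cdot\,]$ the mean over a period. By \eqref{Q2} and \eqref{Q3}, $N_2+N_3$ is the gradient of
$$
\mathcal H=\tfrac32\big[\eta((\Lambda\eta)^2-\eta'^2)\big]-\tfrac32\big[(\eta\Lambda\eta)\Lambda(\eta\Lambda\eta)+\eta^2\eta''\Lambda\eta\big]-\tfrac18\big[\eta'^4\big].
$$
The coefficients of $\eta\Lambda\eta$ at the frequencies $1,2,3,4$ are $3\bar AB$, $A^2$, $3AB$, $2B^2$. One finds
\begin{align*}
\big[\eta((\Lambda\eta)^2-\eta'^2)\big]&=4\RE(\bar A^2B),\\
\big[(\eta\Lambda\eta)\Lambda(\eta\Lambda\eta)\big]&=4|A|^4+72|A|^2|B|^2+32|B|^4,\\
\big[\eta^2\eta''\Lambda\eta\big]&=-6|A|^4-84|A|^2|B|^2-48|B|^4,\\
\big[\eta'^4\big]&=6|A|^4+96|A|^2|B|^2+96|B|^4.
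\end{align*}
Thus $\mathcal H=6\RE(\bar A^2B)+\frac94|A|^4+6|A|^2|B|^2+12|B|^4$, and $f_1=\partial_{\bar A}\mathcal H$, $f_2=\partial_{\bar B}\mathcal H$.
\end{proof}

\section{Non-existence of small solitary waves}\label{S:rigid}

We now prove Theorem~\ref{T:rigid}. Assume that $\eta$ is a solitary wave with $M\le\delta$, and that $|\lambda-\lambda_0|+|\mu-\mu_0|\le\delta$. The constants below depend only on $(\lambda_0,\mu_0)$, and $\delta$ will be chosen small.

\subsection{A slowly varying majorant}
Define $W$ by
$$
W(x)^{-3/2}=\min_{y\in\xR}\big(M(y)^{-3/2}+|x-y|\big).
$$
Then $M\le W\le\delta$, and $W^{-3/2}$ is finite and $1$-Lipschitz. In particular $W(y)\le(1+|x-y|)^{2/3}W(x)$, so $W$ is a majorant. Also $W(y)\le2W(x)$ when $|y-x|\le\mez W(x)^{-3/2}$. Splitting the integral which defines $E$ at this distance, we obtain
\begin{equation}\label{EW}
E\les W^2+\delta^2W^{3/2}\les\delta^{1/2}W^{3/2}.
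\end{equation}

\subsection{Equations for the resonant modes}
The frequencies $\pm k_i\pm k_l$ differ from $k_1$ and $k_2$ unless $k_2=2k_1$, that is, unless $\lambda=3$. We may thus take the support of $\chi$ so small that $\chi(\xi-k_1)$ and $\chi(\xi-k_2)$ vanish at all these frequencies, with two exceptions when $\lambda_0=3$: then $\chi(\xi-k_1)=1$ at $k_2-k_1$, and $\chi(\xi-k_2)=1$ at $2k_1$. Set
$$
A=\chi(D-k_1)\eta,\qquad B=\chi(D-k_2)\eta,\qquad r=\eta-2\RE(A+B).
$$
We have $|A|+|B|\les W$, and $A,B$ tend to $0$ at infinity since $\eta\in L^2$. By \eqref{LN},
\begin{equation}\label{ABr}
r=-T(D)N,\qquad A'=ik_1A-ip_1(D)N,\qquad B'=ik_2B-ip_2(D)N,
\end{equation}
where $p_1=\chi(\xi-k_1)/(\xi-k_2)$ and $p_2=\chi(\xi-k_2)/(\xi-k_1)$. Since $|N|\les E$, the functions $r$, $r'$, $r''$, $\Lambda r$, $A'-ik_1A$ and $B'-ik_2B$ are $O(E)$.

This has two consequences. First, $M\le CK|\eta|+C\delta KM$. For small $\delta$ we can iterate this inequality and get $M\in L^2$. So
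\begin{equation}\label{EL1}
E\in L^1(\xR).
\end{equation}
Secondly, by \eqref{modul}, up to errors $O(E)$ each of the functions $\eta$, $\eta'$, $\eta''$, $\Lambda\eta$ can be computed as if $r$ were zero and $A,B$ were pure oscillations of frequencies $k_1,k_2$. In particular
\begin{equation}\label{MAB}
M\les|A|+|B|+E.
\end{equation}

Insert these expressions in \eqref{Q2}. Up to $O(WE)$ we get products $\Pi$ of two of the functions $A,\bar A,B,\bar B$. Each of them satisfies $\Pi'-ik\Pi=O(WE)$ for the corresponding frequency $k=\pm k_i\pm k_l$. We apply \eqref{modul} to the multipliers $p_j(\xi)$ and $|\xi|p_j(\xi)$, and Proposition~\ref{P:point} to the terms of higher order. If $\lambda_0\neq3$ we obtain
\begin{equation}\label{nonres}
A'=ik_1A+O(WE),\qquad B'=ik_2B+O(WE).
\end{equation}
If $\lambda_0=3$, there are additional terms $i\alpha\bar AB$ and $-i\beta A^2$. The constants $\alpha,\beta$ are real, and they are close to $6\mu_0$ and $3\mu_0$ by Lemma~\ref{L:coef}. Here $\mu_0\neq0$. After multiplying $A$ by $(\alpha\beta/2)^{1/2}$ and $B$ by $\alpha/2$, we have
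\begin{equation}\label{res}
A'=ik_1A+2i\bar AB+O(WE),\qquad B'=ik_2B-iA^2+O(WE).
\end{equation}

\subsection{An almost conserved quantity}
In the case \eqref{nonres}, set $Z=|A|^2+|B|^2$. In the case \eqref{res}, set $\kappa=k_2-2k_1$ and
$$
P=|A|^2-2|B|^2,\qquad H=\kappa|B|^2-2\RE(\bar A^2B).
$$
These are first integrals of \eqref{res} without its error terms, so
$$
|P'|\les W^2E,\qquad |H'|\les(|\kappa|+W)W^2E.
$$
Define $h\ge0$ by $|\kappa|h+h^{3/2}=|H|$, and put $Z=\max(|P|,h)$.

In both cases $Z$ is continuous, it is locally Lipschitz where it is positive, and $Z\les|A|^2+|B|^2$. Moreover, for every $c>0$ there is $C_c$ such that
\begin{equation}\label{Zprime}
|Z'|\le C_c\,EZ\quad\text{almost everywhere on }\{Z\ge cW^2\}.
\end{equation}
In the second case this uses $|h'|\le|H'|/(|\kappa|+\sqrt Z)$ on the set where $Z=h$.

\begin{lemm}\label{L:contact}
There is $c_0>0$ such that, for $\delta$ small enough, $Z(y)\ge c_0W(y)^2$ at every point $y$ where $M(y)=W(y)$.
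\end{lemm}
\begin{proof}
Let $w=W(y)$. By \eqref{EW} and \eqref{MAB} we have $|A(y)|+|B(y)|\gtrsim w$. This settles the case \eqref{nonres}.

In the case \eqref{res}, assume that there are sequences of waves and of such points for which $\delta\to0$ and $Z(y)/w^2\to0$. Then
$$
P(y)=o(w^2),\qquad H(y)=o\big(|\kappa|w^2+w^3\big).
$$
If $|\kappa|/w\to\infty$ along a subsequence, the second relation gives $B(y)=o(w)$, and the first one then gives $A(y)=o(w)$. This is impossible. So we may assume that $\kappa/w\to\nu\in\xR$. Consider
$$
a(t)=w^{-1}e^{-ik_1t/w}A(y+t/w),\qquad b(t)=w^{-1}e^{-2ik_1t/w}B(y+t/w).
$$
Since $W^{-3/2}$ is $1$-Lipschitz and $w\to0$, we have $W(y+t/w)/w\to1$ locally uniformly in $t$. By \eqref{EW} the rescaled error terms tend to zero. Along a subsequence we obtain a nonzero bounded solution on $\xR$ of
$$
a'=2i\bar ab,\qquad b'=i\nu b-ia^2,\qquad\text{with}\quad |a|^2=2|b|^2,\quad \nu|b|^2=2\RE(\bar a^2b).
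$$
The function $I=|b|^2$ satisfies $I'=-2\IM(\bar a^2b)$, and therefore
$$
I'^2=16I^3-\nu^2I^2,\qquad I''=24I^2-\nu^2I.
$$
Replacing the solution by a limit of its translates, we may assume that $I$ attains a positive maximum. There the first relation gives $\nu^2=16I$, and the second one gives $I''=8I^2>0$. This is a contradiction.
\end{proof}

\subsection{End of the proof}
We claim that $Z\ge c_0W^2$ on $\xR$. Fix $x$, and let $y$ realize the minimum in the definition of $W(x)$. By the Lipschitz bound, $W(y)=M(y)$ and $W^{-3/2}$ increases at unit rate from $y$ to $x$. So $\log W^2$ decreases along this segment at the rate $\frac43W^{3/2}$. On the other hand, as long as $Z\ge\mez c_0W^2$, the estimates \eqref{Zprime} and \eqref{EW} give
$$
|(\log Z)'|\les\delta^{1/2}W^{3/2}.
$$
For small $\delta$ it follows that $Z/W^2$ is nondecreasing from $y$ to $x$. With Lemma~\ref{L:contact}, this proves the claim.

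Now \eqref{Zprime} holds on the whole line. By \eqref{EL1}, $Z$ is bounded below by a positive constant. This contradicts $Z\les|A|^2+|B|^2\to0$ and proves Theorem~\ref{T:rigid}.\qed

\section{The envelope system}\label{S:envelope}

With $f_1,f_2$ as in Lemma~\ref{L:coef}, consider the system
\begin{equation}\label{env}
U'=V_0(U):=(if_1,-if_2),\qquad U=(A,B)\colon\xR\to\xC^2.
\end{equation}
It is invariant under the rotations $e^{\theta J}$, where $J=\mathrm{diag}(i,2i)$. We call $U$ \emph{symmetric} if $U(-X)=\overline{U(X)}$.

\begin{lemm}
The functions $U_*=(\pm A_*,B_*)$ given by \eqref{profile} are symmetric solutions of \eqref{env}.
\end{lemm}
\begin{proof}
For $A=\pm\sqrt2Re^{i\alpha}$, $B=Re^{i\beta}$ and $\varphi=\beta-2\alpha$, the system reduces to
$$
R'=-6R^2\sin\varphi,\qquad \alpha'=6R\cos\varphi+15R^2,\qquad \beta'=-6R\cos\varphi-36R^2.
$$
Here $R=\frac4{11}\cos t$, $\alpha=-\frac{t}{11}$, $\beta=\pi-\frac{13t}{11}$ and $\varphi=\pi-t$. The three equations follow from $t'=\frac{24}{11}\cos^2t=\frac{33}2R^2$ and $6R\cos\varphi=-\frac{33}2R^2$.
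\end{proof}

Fix one of these two solutions, and a smooth odd function $\tau$ equal to $1$ on $[1,\infty)$. Let $\mathcal X$ be the space of symmetric $C^1$ functions $u$ with
$$
\sup\big(\jp X^{3/2}|u|+\jp X^{5/2}|u'|\big)<\infty.
$$
Let $\mathcal Y$ be the space of continuous functions $h$ with $h(-X)=-\overline{h(X)}$ and $\sup\jp X^{5/2}|h|<\infty$. For $(\theta,u)\in\xR\times\mathcal X$ set
\begin{equation}\label{ansatz}
U=e^{\theta\tau J}(U_*+u),\qquad \Phi_0(\theta,u)=e^{-\theta\tau J}\big(U'-V_0(U)\big).
\end{equation}
By rotation invariance,
$$
\Phi_0(\theta,u)=u'+\theta\tau'J(U_*+u)-V_0(U_*+u)+V_0(U_*).
$$
Since $U_*=O(1/\jp X)$, this is a continuous polynomial map from $\xR\times\mathcal X$ to $\mathcal Y$, and it vanishes at the origin.

\begin{prop}\label{P:iso}
The differential of $\Phi_0$ at the origin is an isomorphism.
\end{prop}
\begin{proof}
Let $\mathcal L=\partial_X-dV_0(U_*)$. It annihilates $JU_*=O(1/\jp X)$ and $U_*'=O(1/\jp X^2)$, and the differential is
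$$
(\theta,u)\mapsto\mathcal L(u+\theta\tau JU_*).
$$
The vectors $JU_*(0)$ and $U_*'(0)$ form a real basis of $i\xR^2$, because $\beta'(0)\neq2\alpha'(0)$.

As $X\to+\infty$ we have $R=\frac1{6X}+O(X^{-2})$, while $\alpha=\alpha_\infty+O(1/X)$ and $\beta=\beta_\infty+O(1/X)$ with $\beta_\infty-2\alpha_\infty=\pi/2$. For $v=(\pm\sqrt2e^{i\alpha_\infty}a,\,e^{i\beta_\infty}b)$, the equation $\mathcal Lv=0$ becomes
$$
Xa'=-\bar a-b+O(|v|/X),\qquad Xb'=-2a+O(|v|/X).
$$
In the variable $\log X$ this system is asymptotically autonomous. The eigenvalues of the limit are $1,-2$ on the real parts and $2,-1$ on the imaginary parts. Neither $0$ nor $-3/2$ is among them. By the persistence of exponential dichotomies, we infer two facts on $[0,\infty)$. The bounded solutions of $\mathcal Lv=0$ form a plane, necessarily spanned by $JU_*$ and $U_*'$. And for $h=O(\jp X^{-5/2})$, the equation $\mathcal Lv=h$ has a solution $v=O(\jp X^{-3/2})$.

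If $(\theta,u)$ is in the kernel, then $u+\theta\tau JU_*$ lies in this plane and is real at $X=0$. So it vanishes, and comparing the rates of decay gives $\theta=0$ and $u=0$.

Given $h\in\mathcal Y$, take $v$ as above and choose $s,\theta\in\xR$ such that $v+sU_*'+\theta JU_*$ is real at $X=0$. Its symmetric extension solves the equation on $\xR$, and it has the form $u+\theta\tau JU_*$ with $u\in\mathcal X$.
\end{proof}

\section{Existence of solitary waves}\label{S:exist}

We finally prove Theorem~\ref{T:exist}. Here $\lambda=3$, $k_j=j$, and all constants are independent of the small number $\mu\neq0$.

\subsection{Weighted estimates}
Set $\omega(x)=\jp{\mu^2x}$ and $\|f\|_{k,s}=\max_{i\le k}\sup\omega^s|f^{(i)}|$. We have
\begin{equation}\label{Komega}
\omega^{-s}\les K(\omega^{-s})\les\omega^{-s}\qquad(s=1,2).
\end{equation}
For the upper bound it suffices to consider $|x|\ge\mu^{-2}$ and the part $|y|\le|x|/2$ of the integral. This part is $O(1/|x|)$ for $s=1$ and $O(\mu^{-2}x^{-2})$ for $s=2$, hence $O(\mu^2\omega^{-s})$ in both cases.

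So $C\|\eta\|_{2,1}\,\omega^{-1}$ is a majorant of $\eta$, and $E\les\|\eta\|_{2,1}^2\,\omega^{-2}$. By Proposition~\ref{P:point}, on a fixed complex ball for the norm $\|\cdot\|_{2,1}$, the holomorphic maps $N_o,N_e$ are bounded for $\|\cdot\|_{0,2}$, and the maps $p(D)N_o$, $p(D)(N_e-N_2)$ are bounded for $\|\cdot\|_{0,3}$. Cauchy's estimates and parity give, for $\|v\|_{2,1}$ bounded,
\begin{equation}\label{Nmu}
\|N(\mu v)\|_{0,2}\les|\mu|^3,\qquad \big\|p(D)\big(\mu^{-3}N(\mu v)-N_2(v)-N_3(v)\big)\big\|_{0,3}\les\mu^2.
\end{equation}
They also show that $p(D)N_3$ is a bounded cubic map for the norms $\|\cdot\|_{2,1}$ and $\|\cdot\|_{0,3}$.

\subsection{Reduction to the envelopes}
Take $\chi$ supported in $[-\frac1{10},\frac1{10}]$. Let $\widetilde\chi$ be a real cut-off supported in $[-\frac12,\frac12]$ and equal to $1$ on the support of $\chi$. Set
$$
p_1=\frac{\widetilde\chi(\xi-1)}{\xi-2},\qquad p_2=\frac{\widetilde\chi(\xi-2)}{\xi-1}.
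$$
Let $\mathcal A$ be the space of families $U=(A_j)_{j=\pm1,\pm2}$ of complex $C^1$ functions, normed by $\sup(\jp X|U|+\jp X^2|U'|)$. A pair $(A,B)$ is identified with the family $A_1=A$, $A_2=B$, $A_{-j}=\bar A_j$. For $U$ in a fixed ball of $\mathcal A$, put
$$
v_U=\sum_je^{ijx}\chi(D)\big(A_j(\mu^2\cdot)\big),\qquad\text{so that}\quad\|v_U\|_{2,1}\les1.
$$
By \eqref{T}, \eqref{Komega}, \eqref{Nmu} and Cauchy's estimates, the map
$$
r\mapsto-\mu^{-1}T(D)N\big(\mu(v_U+r)\big)
$$
is a contraction of the unit ball for $\|\cdot\|_{2,2}$. Its fixed point $r_U$ is holomorphic in $U$, and $\|r_U\|_{2,2}\les\mu^2$. Set $\eta_U=\mu(v_U+r_U)$ and define
$$
V_\mu(U)_j(\mu^2x)=-i\mu^{-3}e^{-ijx}\big(p_j(D)N(\eta_U)\big)(x),\qquad j=1,2.
$$

If $U=(A,B)$ is symmetric, then $\eta_U$ is real and even, and $V_\mu(U)(-X)=-\overline{V_\mu(U)(X)}$. If in addition $U'=V_\mu(U)$, then
$$
\mu L(D)\Big(e^{ijx}\chi(D)\big(A_j(\mu^2\cdot)\big)\Big)=-\chi(D-j)N(\eta_U)
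$$
for $j=1,2$, and for $j=-1,-2$ by conjugation. Adding the equation for $r_U$, we see that $\eta_U$ solves \eqref{LN}.

\begin{lemm}\label{L:conv}
On bounded subsets of $\mathcal A$, one has $\sup\jp X^3|V_\mu(U)-V_0(U)|\les|\mu|$. Here $\bar A,\bar B$ are replaced by $A_{-1},A_{-2}$ in $V_0$.
\end{lemm}
\begin{proof}
By \eqref{Nmu} we may replace $\mu^{-3}N(\eta_U)$ by $(N_2+N_3)(v_U+r_U)$. We may then drop $r_U$. For $N_3$ this follows from the cubic bound stated after \eqref{Nmu}. For $N_2$ it follows from \eqref{Q2}, since $r_U$, $r_U'$, $r_U''$ and $\Lambda r_U$ are $O(\mu^2\omega^{-2})$.

It remains to evaluate $p_j(D)(N_2+N_3)(v_U)$. Call a \emph{packet} of degree $d$ and frequency $l\in\mathbf Z$ a function $e^{ilx}a$, where $a$ has its spectrum in $[-\frac d{10},\frac d{10}]$ and
$$
|a|\les\omega^{-d},\qquad|a'|\les\mu^2\omega^{-d-1}.
$$
The function $v_U$ is a sum of packets of degree one, and products of packets are packets. A multiplier $p$ which is smooth near the spectrum of a packet maps it to a packet. By \eqref{modul}, it acts as multiplication by $p(l)$ up to $O(\mu^2\omega^{-d-1})$. In \eqref{Q2} and \eqref{Q3} we combine the outer operators $\Lambda$ with $p_j(D)$. Then the preceding remark covers all the multipliers but one, namely the operator $\Lambda$ acting on the packets of frequency zero in $v_U\Lambda v_U$, inside \eqref{Q3}.

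Let $a$ be such a packet. It has degree two, and $|a''|\les\mu^2\omega^{-3}$ as well, since its spectrum is bounded. In \eqref{Lambda}, the region $|x-y|\le1/|\mu|$ contributes $O(\mu^2\log(1/|\mu|)\,\omega^{-2})$. The remaining region contributes $O(|\mu|\,\omega^{-2})$, by the argument used for \eqref{Komega}. So $\Lambda a=O(|\mu|\,\omega^{-2})$. In \eqref{Q3} this term is multiplied by $v_U$ or $\Lambda v_U$, and its contribution is $O(|\mu|\,\omega^{-3})$.

Thus, up to $O(|\mu|\,\omega^{-3})$, every multiplier can be replaced by its value at the frequency of the packet on which it acts. Also $\chi(D)(A_j(\mu^2\cdot))=A_j(\mu^2\cdot)+O(\mu^2\omega^{-2})$. We are left with the algebraic expression of Lemma~\ref{L:coef}. Since $p_1(1)=-1$ and $p_2(2)=1$, the result is $V_0(U)$.
\end{proof}

\subsection{End of the proof}
Define $\Phi_\mu$ by \eqref{ansatz} with $V_\mu$ in place of $V_0$. The map $(\theta,u)\mapsto U$ is smooth from $\xR\times\mathcal X$ to $\mathcal A$. By Lemma~\ref{L:conv} and Cauchy's estimates, $\Phi_\mu-\Phi_0$ is $O(|\mu|)$ in the $C^1$ norm, as a map from the unit ball of $\xR\times\mathcal X$ to $\mathcal Y$. Proposition~\ref{P:iso} and the contraction principle provide a zero $(\theta,u)=O(|\mu|)$ of $\Phi_\mu$.

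The corresponding $U$ is a symmetric solution of $U'=V_\mu(U)$, and $|U-U_*|\les|\mu|/\jp X$. So $\eta_U$ is an even solution of \eqref{main}, with $\|\eta_U\|_{2,1}\les|\mu|$ and
$$
\eta_U=2\mu\RE\big(\pm A_*(\mu^2x)e^{ix}+B_*(\mu^2x)e^{2ix}\big)+O(\mu^2\omega^{-1}).
$$
In particular $\eta_U\in H^2(\xR)$. For small $\mu$ the two signs give distinct nonzero values at $x=0$. This proves Theorem~\ref{T:exist}.\qed

\end{document}
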